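\documentclass{article}
\usepackage[letterpaper, margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\protocol}[1]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{#1}}\par\medskip}

\title{A Simple Proof for Broadcast in Radio Networks\\ with Collision Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghaffari, Haeupler and
Khabbazian that, with collision detection, a message can be broadcast in a radio
network of unknown topology in $O(D+\log^6 n)$ rounds, with high probability.
Their proof constructs a special ranked BFS tree and then invokes a
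known-topology broadcast algorithm. We show that any BFS tree will do. Each node
draws a geometric random number, and the largest number in its subtree tells it
when to transmit. The analysis reduces to the fact that a sequence of such
numbers rarely ties its running maximum. The resulting bound is slightly better,
namely $O(D+\log^5 n)$.
\end{abstract}

\section{Introduction}

Broadcast is the task of delivering a message from one node to the whole
network. What makes it hard in a radio network is interference: a node with two
transmitting neighbors receives from neither. Resolving this contention afresh
at each hop costs a logarithmic factor per hop. Ghaffari, Haeupler and
Khabbazian~\cite{GHK} showed that if nodes can detect collisions, then this
factor can be traded for an additive polylogarithmic term. We prove their
theorem by a more direct argument.

\subsection{Model and Problem Statement}

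The model is that of~\cite{GHK}. The network is a connected undirected graph
with $n\ge 2$ nodes and diameter $D$. All nodes start together and proceed in
synchronous rounds. In a round, a node either listens or transmits a packet of
$B=\Omega(\log n)$ bits. A listener receives a packet if exactly one of its
neighbors transmits, detects a \emph{collision} if several do, and hears silence
otherwise. About the graph, the nodes know only two numbers $N$ and $\hat D$
with $n\le N\le n^{O(1)}$ and $D\le \hat D=O(D)$.

A \emph{source} $s$ holds a message of $O(B)$ bits, which every node must learn.
Nodes that have it are called \emph{informed}; uninformed nodes may transmit
too. We treat the message as one packet. If it fills a constant number of
packets, each round that carries it is repeated once per packet.

\subsection{Our Result}

\begin{theorem}\label{thm:main}
For every constant $c\ge1$, a randomized distributed algorithm solves
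single-message broadcast in radio networks of unknown topology with collision
detection in $O(D+\log^5 n)$ rounds, with probability at least $1-n^{-c}$.
\end{theorem}

This implies the main theorem of~\cite{GHK}, Theorem~1.1 there, whose bound is
$O(D+\log^6 n)$. We do not treat the multi-message results of that paper.

The proof in~\cite{GHK} rests on a \emph{gathering spanning tree}, a ranked BFS
tree whose edges must be chosen so that equal-rank paths do not interfere.
Building one takes a recruiting protocol and a multi-stage assignment algorithm,
run for every level and rank, with separate proofs of progress and of
collision-freeness. The broadcast on the finished tree is then imported
from~\cite{GPX}. Our proof needs neither the assignment algorithm nor any
imported result. It has two elements:
\begin{enumerate}
\item[\textbf{(A)}] A random schedule that works on an \emph{arbitrary} BFS
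tree. The rank of a node is the largest random value in its subtree, and higher
ranks transmit earlier. Walk from any node towards the source, always moving to
the neighbor of highest rank. The current rank is then the largest value seen so
far, so a collision on this path requires a value that \emph{ties} the running
maximum. Among $n$ independent samples, only $O(\log n)$ are expected to
\emph{beat} the running maximum. We use a distribution for which tying is
$\Theta(\log n)$ times less likely than beating.
\item[\textbf{(B)}] A way to compute this schedule. All that a node needs is the
OR of bits held by its children. It gets this by replaying, in the opposite
direction, the transmissions that created the tree.
\end{enumerate}

\subsection{Related Work}

\paragraph{Single-Message Broadcast:}
The Decay protocol of Bar-Yehuda, Goldreich and Itai~\cite{BGI} takes
$O(D\log n+\log^2 n)$ rounds without collision detection, which was improved to
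$O(D\log\frac nD+\log^2 n)$ in~\cite{CR,KP}. For known topology, Gaber and
Mansour~\cite{GM} achieved $O(D+\log^5 n)$, and G\k{a}sieniec, Peleg and
Xin~\cite{GPX} achieved $O(D+\log^2 n)$, which is optimal~\cite{ABLP}. The later
unknown-topology algorithms of Haeupler and Wajc~\cite{HW} and of Czumaj and
Davies~\cite{CD} dispense with collision detection, and reach
$O(D\frac{\log n}{\log D}+\log^{O(1)}n)$ rounds. They use the schedules
of~\cite{GHK} as a subroutine.

With collision detection, beep waves~\cite{GH} deliver $b$ bits in $O(D+b)$
rounds. This suffices for short messages, but the bound in
Theorem~\ref{thm:main} must hold however large $B$ is. A preprint~\cite{AR}
states an $O(D+\log^2 n)$ bound for packets of $O(\log n)$ bits. The proof of
its Lemma~3 assumes that a maximal set of senders with disjoint neighborhoods
reaches every receiver. This fails on a five-node path whose second and fourth
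nodes are the senders, so we take~\cite{GHK} as the point of comparison.

\paragraph{Techniques:}
From~\cite{GHK} we keep the layering by a wave of collisions, the division into
rings, and the idea of tracing a route backwards from its destination. Timing a
transmission by level and rank goes back to~\cite{GPX}. Our tree is built by
Decay~\cite{BGI}. Reversing a successful transmission is the idea behind the
acknowledgments of Bar-Yehuda, Israeli and Itai~\cite{BII} and the recruiting
protocol of~\cite{GHK}. Using a memoryless distribution to isolate a maximum is
familiar from the decompositions of Linial and Saks~\cite{LS} and of Miller,
Peng and Xu~\cite{MPX}; the latter is used for clustering in~\cite{HW,CD}.
Extremes of random values over reachable sets, and the harmonic bound on how
often they change, appear in Cohen's work~\cite{Cohen}. To our knowledge, the
schedule in (A) and its analysis are new.

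\section{Single-Message Broadcast}

Section~\ref{sec:schedule} defines the schedule and shows that it delivers the
message. Section~\ref{sec:construction} shows how the nodes compute it, and
Section~\ref{sec:final} proves Theorem~\ref{thm:main}. We may assume that $c$ is
an integer, and we set
\[
L=\ceil{\log_2 (2N)},\qquad K=(c+1)L,\qquad M=8L^2,\qquad H=KM=\Theta(\log^3 n).
\]

\subsection{A Random Schedule Atop Any BFS Tree}\label{sec:schedule}

\paragraph{Levels and Rings:}
The \emph{level} $\ell(v)$ of a node $v$ is its distance from $s$. Its
\emph{upper neighbors} are its neighbors on level $\ell(v)-1$. A \emph{BFS tree}
gives each node other than $s$ one of its upper neighbors as a parent. Fix any
such tree. If $\ell(v)=eH+h$ with $0\le h<H$, we say that $v$ lies in
\emph{ring} $e$ and has \emph{depth} $h(v)=h$. Let $T(v)$ consist of $v$ and
those of its descendants that lie in the same ring. Distinct nodes of one level
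have disjoint sets $T(\cdot)$.

\paragraph{Slots:}
Each node $x$ draws $K$ values $g_1(x),\dots,g_K(x)$, all independent, from the
geometric distribution
\begin{equation}\label{eq:geo}
\Pr[g\ge a]=q^a\quad (a=0,1,2,\dots),\qquad\text{where } q=\frac{4L}{4L+1}.
\end{equation}
For each $k$ with $g_k(x)<M$, node $x$ \emph{picks the slot}
$kM-g_k(x)\in\{1,\dots,H\}$. Note that the slot determines both $k$ and
$g_k(x)$. Let $S(v)$ be the set of all slots picked by nodes of $T(v)$.

\protocol{\textbf{Schedule of Ring $e$:} There are $4H$ rounds. For each
$t\in S(v)$, a node $v$ of ring $e$ transmits the message in round $3t+h(v)$,
provided that it is informed by then. In all other cases, nodes listen.}

The analysis uses one property of the distribution.

\begin{lemma}\label{lem:ties}
Let $X_1,\dots,X_n$ be independent with distribution~\eqref{eq:geo}. With
probability at least $1/2$, all of them are less than $M$ and no $X_j$ with
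$j\ge2$ equals $Y_j=\max(X_1,\dots,X_{j-1})$.
\end{lemma}

\begin{proof}
For every integer $a\ge0$ we have $\Pr[X_j=a]=(1-q)q^a=\frac1{4L}\Pr[X_j>a]$.
Since $X_j$ is independent of $Y_j$, it follows that
\[
\Pr[X_j=Y_j]=\frac1{4L}\Pr[X_j>Y_j]\le\frac1{4Lj}.
\]
The inequality holds because $X_1,\dots,X_j$ are equally likely to be the strict
maximum of these $j$ values. Summing over $j=2,\dots,n$ gives at most
$\frac{\ln n}{4L}\le\frac14$. Also, $q^{-4L}=(1+\frac1{4L})^{4L}\ge2$, so some
value is $M$ or more with probability at most $nq^M\le n2^{-2L}\le\frac14$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $v$ be a node with $eH<\ell(v)\le(e+1)H$. With probability at least
$1-2^{-K}$, the drawn values have the following property: whenever the schedule
of ring $e$ starts with all of level $eH$ informed, it ends with $v$ informed.
\end{lemma}

\begin{proof}
Fix $k\in\{1,\dots,K\}$, and define the \emph{rank} of a node $w$ as
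$r(w)=\max_{x\in T(w)}g_k(x)$. Let $m=\ell(v)-eH$ and $w_m=v$. For
$i=m-1,\dots,0$, let $w_i$ be an upper neighbor of $w_{i+1}$ of largest rank,
breaking ties by a fixed order of the nodes. Then $w_i$ has depth $i$ in ring
$e$. For $0<i<m$, the parent $p$ of $w_i$ is a candidate for $w_{i-1}$ and
satisfies $T(p)\supseteq T(w_i)$. Hence
\begin{equation}\label{eq:mono}
r(w_0)\ge r(w_1)\ge\dots\ge r(w_{m-1}).
\end{equation}
Call $k$ \emph{good} if, for each $i<m$, we have $r(w_i)<M$ and all other upper
neighbors of $w_{i+1}$ have rank less than $r(w_i)$. This event depends only on
$g_k$, so the events for different $k$ are independent. It therefore suffices to
prove the following two claims.

\medskip\noindent
\emph{The index $k$ is good with probability at least $1/2$.}
Reveal the values of $g_k$ one at a time, as the construction of the path needs
them. That is, just before choosing $w_i$, reveal in the fixed order the values
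not yet seen in the sets $T(w)$, where $w$ ranges over the upper neighbors of
$w_{i+1}$. After choosing $w_0$, reveal all remaining values. Let
$X_1,\dots,X_n$ be the values in the order revealed. The node to be examined
next is always a new one and is determined by the earlier values. So
$X_1,\dots,X_n$ are independent with distribution~\eqref{eq:geo}.

Suppose that the event of Lemma~\ref{lem:ties} occurs. Then all ranks are less
than $M$. At the moment when $w_i$ is chosen, the largest value revealed is
$\max\{r(w_i),\dots,r(w_{m-1})\}$, which equals $r(w_i)$ by~\eqref{eq:mono}. If
another upper neighbor $w$ of $w_{i+1}$ had rank $r(w_i)$, then this value would
have been revealed twice, once in each of the disjoint sets $T(w)$ and $T(w_i)$.
The later occurrence would give $X_j=Y_j$, a contradiction. So $k$ is good.

\medskip\noindent
\emph{If $k$ is good and level $eH$ is informed at the start, then $v$ gets
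informed.}
For $i<m$, let $t_i=kM-r(w_i)$. Then $t_i\in S(w_i)$. For any other upper
neighbor $w$ of $w_{i+1}$ we have $t_i\notin S(w)$, because $g_k<r(w_i)$ on
$T(w)$. In round $3t_i+i$, only nodes whose level is congruent to $eH+i$ modulo
$3$ can transmit. Among $w_{i+1}$ and its neighbors, these are just the upper
neighbors, and an upper neighbor $w$ transmits only if $t_i\in S(w)$. Hence, if
$w_i$ is informed before round $3t_i+i$, then $w_{i+1}$ receives the message in
that round. By~\eqref{eq:mono}, the rounds $3t_i+i$ increase strictly with $i$.
Since $w_0$ is on level $eH$, the message reaches $w_1,\dots,w_m=v$ in turn.
\end{proof}

\subsection{Distributed Construction of the Schedule}\label{sec:construction}

In this subsection, we assume that every node knows its level. We first build a
BFS tree that supports an operation called a \emph{report}: each node supplies a
bit, and each node learns the OR of its children's bits (which is $0$ for a
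leaf).

\begin{lemma}\label{lem:tree}
There is a protocol of $O(\log^2 n)$ rounds that defines a BFS tree with
probability at least $1-n2^{-K}$. If it succeeds, then any number of reports can
be performed on this tree without error, in $O(\log^2 n)$ rounds each.
\end{lemma}

\protocol{Both protocols consist of $8KL$ \emph{trials}. A trial has three
rounds, numbered modulo $3$. The content of the packets is irrelevant, and nodes
listen unless told to transmit.

\medskip
\textbf{Tree Protocol:} In trial $j$, each node $v$ is independently
\emph{active} with probability $2^{-1-(j\bmod L)}$. If active, it transmits in
round $\ell(v)$. Each node $u\ne s$ records the first trial $j(u)$ in which it
receives a packet in round $\ell(u)-1$. The sender of that packet is its parent.

\medskip
\textbf{Report Protocol:} Each node $u\neq s$ whose bit is $1$ transmits in round
$\ell(u)$ of trial $j(u)$. A node $v$ outputs $1$ if and only if it receives a
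packet or detects a collision in round $\ell(v)+1$ of some trial $j$ such that
$v$ was active in trial $j$ of the Tree Protocol.}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Let $u\ne s$ have $d$ upper neighbors. They are the only neighbors of $u$ that
can transmit in round $\ell(u)-1$ of a trial. The probability
$p=2^{-\ceil{\log_2 (2d)}}$ is used in $8K$ trials and satisfies
$\frac14\le dp\le\frac12$. In each of these trials, exactly one upper neighbor
of $u$ is active with probability $dp(1-p)^{d-1}\ge dp(1-dp)\ge\frac18$. So $u$
is left without a parent with probability at most $(7/8)^{8K}\le2^{-K}$. A union
bound gives the first claim.

Now consider a report. If $v$ has a child $u$ with bit $1$, then $v$ was active
in trial $j(u)$, and $u$ transmits in round $\ell(v)+1$ of that trial. So $v$
outputs $1$. Conversely, suppose that $v$ outputs $1$ because of trial $j$. Then
$v$ has a neighbor $u$ on level $\ell(v)+1$ with bit $1$ and $j(u)=j$. The only
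upper neighbor of $u$ that was active in trial $j(u)$ is its parent. Since $v$
was active in that trial, $u$ is a child of $v$.
\end{proof}

\begin{lemma}\label{lem:slots}
Using $2H$ reports, every node $v$ can learn $S(v)$.
\end{lemma}

\begin{proof}
For each $t\in\{1,\dots,H\}$, node $v$ uses report number $t+H-h(v)$ to say
whether $t\in S(v)$. In the other reports it supplies $0$. We check, by downward
induction on the depth, that $v$ knows each of these bits in time. If
$h(v)=H-1$, then $T(v)=\{v\}$, and $v$ knows $S(v)$ from the start. Otherwise,
$t\in S(v)$ if and only if $v$ picked $t$ or $t\in S(u)$ for some child $u$ of
$v$. All children have depth $h(v)+1$, so $v$ learns whether the latter holds in
report number $t+H-h(v)-1$.
\end{proof}

\subsection{Broadcast in \texorpdfstring{$O(D+\log^5 n)$}{O(D + log\^{}5 n)}
Rounds with Unknown Topology}\label{sec:final}

\begin{restated}
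For every constant $c\ge1$, a randomized distributed algorithm solves
single-message broadcast in radio networks of unknown topology with collision
detection in $O(D+\log^5 n)$ rounds, with probability at least $1-n^{-c}$.
\end{restated}

\begin{proof}
The algorithm has three stages, whose lengths are known to all nodes.
\begin{enumerate}
\item The nodes learn their levels in $\hat D$ rounds. The source transmits in
round $1$. Any other node that first receives a packet or detects a collision in
round $i$ takes $i$ as its level, and transmits in round $i+1$ if $i<\hat D$. By
induction, the transmitters of round $i$ are exactly the nodes at distance $i-1$
from $s$, so the levels are correct.
\item The nodes build a BFS tree, draw their values, and learn their sets
$S(v)$. By Lemmas~\ref{lem:tree} and~\ref{lem:slots}, this takes
$O(H\log^2 n)=O(\log^5 n)$ rounds.
\item The nodes run the schedules of rings $0,1,\dots,\ceil{\hat D/H}-1$, one
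after another. This takes $4H\ceil{\hat D/H}=O(D+\log^3 n)$ rounds.
\end{enumerate}
The drawn values are independent of the tree. So, by a union bound, the tree is
built and the property in Lemma~\ref{lem:ring} holds for all $v\neq s$, except
with probability at most $2n2^{-K}\le2^{L-K}\le n^{-c}$. Assume that this is the
case. Level $0$ is informed at the outset. If level $eH$ is informed when the
schedule of ring $e$ starts, then levels $eH+1,\dots,(e+1)H$ are informed when
it ends. By induction on $e$, every node receives the message.
\end{proof}

\end{document}
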